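\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\mL}{\mathbf{m}_{\mathrm{L}}}
\newcommand{\mR}{\mathbf{m}_{\mathrm{R}}}
\newcommand{\Cat}{\mathrm{Cat}}

\title{Counting planar bipartite tight irreducible maps by root-edge deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the formula of Bouttier, Guitter and Manet for the number of planar bipartite $2b$-irreducible maps with prescribed face degrees and no vertex of degree $1$. By cutting along a single geodesic, we show that rooted $2b$-irreducible maps obey Tutte's equation for ordinary bipartite maps, with $b$ unknown face weights. One partial fraction expansion eliminates all of these unknowns. The formula then follows from Lagrange inversion and the pruning of trees. The proof uses no slice decomposition, no encoding by decorated trees and no substitution of maps into faces.
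\end{abstract}

\section{Introduction}
\label{sec:intro}

The enumeration of planar maps with prescribed even face degrees goes back to Tutte's census of slicings~\cite{Tut62}. Norbury~\cite{Nor10} found that the answer becomes a polynomial in the degrees when the maps are required to be \emph{tight}, which means that no vertex has degree $1$. Bouttier, Guitter and Miermont~\cite{BGMi24} made this polynomial explicit in the planar case.

Another natural constraint is to exclude short cycles. Bernardi and Fusy~\cite{BF12} counted maps of given girth. Bouttier and Guitter~\cite{BG14a,BG14b} then counted \emph{$d$-irreducible} maps, in which no cycle is shorter than $d$ and each cycle of length $d$ bounds a face. Budd~\cite{Bud22} imposed tightness and $2b$-irreducibility together, and proved that the count is a polynomial in $b$ as well as in the degrees. Bouttier, Guitter and Manet obtained the following explicit form of the planar result.

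\begin{thm}[{\cite[Theorem~1.1]{BGMa24}}]
  \label{thm:main}
  Let $n\geq 3$, $b\geq 1$, $m_1\geq b+1$ and $m_2,\ldots,m_n\geq b$ be integers. The number of planar bipartite tight $2b$-irreducible maps with faces labeled $1,\ldots,n$, face $i$ having degree $2m_i$, is
  \begin{equation}
    \label{eq:main}
    \mathcal{N}_n^{(b)}(2m_1,\ldots,2m_n)=(n-3)!\sum_{k_1,\ldots,k_n\geq0}
    p^{(b)}_{k_1}(m_1)\,q^{(b)}_{k_2}(m_2)\cdots q^{(b)}_{k_n}(m_n)\,
    \alpha^{(b)}_{k_1+\cdots+k_n,\,n-3},
  \end{equation}
  where
  \begin{align}
    p^{(b)}_k(m)&:=\binom{m-b-1}{k}\binom{m+b+k}{k}=\frac1{(k!)^2}\prod_{i=1}^{k}\bigl(m^2-(b+i)^2\bigr),\label{eq:p}\\
    q^{(b)}_k(m)&:=\binom{m+b}{k}\binom{m-b-1+k}{k}=\frac1{(k!)^2}\prod_{i=0}^{k-1}\bigl(m^2-(b-i)^2\bigr),\label{eq:q}\\
    \alpha^{(b)}_{k,n}&:=[u^{n-k}]\left(\frac{u}{h(u)}\right)^{n+1},\qquad
    h(u):=\sum_{j=1}^{b}\frac{(-1)^{j-1}}{b}\binom bj\binom b{j-1}u^j.\label{eq:alpha}
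  \end{align}
  Each $\alpha^{(b)}_{k,n}$ is a polynomial in $b$. The right-hand side of~\eqref{eq:main} is a polynomial of total degree $2n-6$ in $b,m_1,\ldots,m_n$, which is symmetric in the $m_i$ and even in each of them.
\end{thm}

Two routes to this result are known. The proof in~\cite{BGMa24} is bijective. It cuts an infinite cover of the map into slices, encodes the slices by decorated trees, and counts these trees and a family of two-face maps. Budd's proof gives an equivalent formula (see~\cite[Appendix~B]{BGMa24}) and rests on the substitution method of~\cite[Section~3]{BG14a}. In that method short cycles are removed one length at a time. Each stage erases the contents of the outermost shortest cycles, and the resulting chain of substitutions is then inverted and applied to known series for unconstrained maps.

The purpose of this paper is to show that the oldest method, the deletion of the root edge~\cite{Tut68}, is enough. The apparent obstacle is that the edge can be put back only if its endpoints are far enough apart. However, the series of maps in which these endpoints are at a given small distance can be expressed through the series with no distance condition, by solving a triangular linear system.

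We borrow an important idea from~\cite{BG14a}: irreducible maps are counted by the series of ordinary maps with modified weights for the small faces, and these weights can be eliminated because maps with a short boundary are trivial. What we add is a direct reason for the existence of such weights (Proposition~\ref{prop:tutte}) and a one-step elimination (Proposition~\ref{prop:elim}). Other borrowed ideas are credited where they appear. No earlier result on map enumeration is assumed. Apart from elementary plane topology, we use without proof only the Lagrange inversion formula and Euler's transformation of the series ${}_2F_1$.

\paragraph{Outline.}
Section~\ref{sec:dec} derives the root-edge equation. We solve it in Section~\ref{sec:solve} and eliminate its unknown weights in Section~\ref{sec:elim}, which counts irreducible maps that need not be tight. Section~\ref{sec:final} passes to tight maps and proves Theorem~\ref{thm:main}. Section~\ref{sec:conc} contains closing comments.

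\paragraph{Basic definitions.}
A \emph{map} is a finite connected multigraph embedded in the sphere, up to orientation-preserving homeomorphism. All our maps are bipartite. The \emph{contour} of a face is the closed path running around it, and its length is the \emph{degree} of the face. A \emph{cycle} is a simple closed path of positive length, with no repeated edge. A \emph{geodesic} is a shortest path between two vertices. A map is \emph{$2b$-irreducible} if each cycle of length at most $2b$ has length exactly $2b$ and is the contour of a face.

A map is \emph{rooted} if one corner is distinguished. The face of that corner is the \emph{outer} face, its degree is the \emph{outer degree}, and the other faces are \emph{inner}. The map reduced to a vertex counts as rooted, with outer degree $0$.

We use two standard facts. In a map with at least two faces, the contour of every face contains a cycle. A map with at least three labeled faces has no non-trivial automorphism, since such an automorphism acts as a rotation of the sphere and fixes at most two faces.

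\section{Root-edge decomposition of irreducible maps}
\label{sec:dec}

\subsection{Admissible maps}

We fix $b\geq1$ and an arbitrary integer $D>b$, which serves only to keep sums finite.

\begin{Def}
  A rooted map is \emph{admissible} if its inner faces have degree at most $2D$, and if each cycle of length at most $2b$ has length exactly $2b$ and is the contour of an \emph{inner} face.
\end{Def}

When the outer degree exceeds $2b$, the condition on cycles is just $2b$-irreducibility. Inner faces of an admissible map have degree at least $2b$. We give weight $x_m$ to each inner face of degree $2m$, and we work in the ring $K:=\Q[[x_b,\ldots,x_D]]$. Let $F_\ell\in K$ be the generating function of admissible maps of outer degree $2\ell$.

If an admissible map is not a tree, its outer contour contains a cycle, so its outer degree is at least $2b$. In case of equality this contour is a cycle which also bounds an inner face, and the map is a $2b$-gon. With $\Cat_j:=\frac1{j+1}\binom{2j}j$, we therefore have
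\begin{equation}
  \label{eq:small}
  F_j=\Cat_j+\delta_{j,b}\,x_b,\qquad 0\leq j\leq b.
\end{equation}

\subsection{Cutting along one geodesic}
\label{sec:cut}

Let $m,\ell\geq1$. An \emph{$(m,\ell)$-map} is a rooted map of outer degree $2(m+\ell-1)$ whose outer contour, read clockwise around the map from the root corner, is divided into a \emph{left side} of length $2m-1$ and a \emph{right side} of length $2\ell-1$. The two sides need not be simple or disjoint. They join the root corner, at a vertex $A$, to a second corner, at a vertex $B$. By bipartiteness the distance $d(A,B)$ is odd, so $A\neq B$. In this section, ``geodesic'' means geodesic from $A$ to $B$.

Draw an arc in the outer face between the two corners, and let $\gamma$ be a simple path from $A$ to $B$, of length $2c-1$. The arc and $\gamma$ divide the sphere into a left and a right closed disk. They divide the map $\m$ into an $(m,c)$-map $\mL$ with right side $\gamma$ and a $(c,\ell)$-map $\mR$ with left side $\gamma$; see Figure~\ref{fig:cut}. Each inner face of $\m$ goes to exactly one piece. Conversely, an $(m,c)$-map with simple right side and a $(c,\ell)$-map with simple left side glue into a unique pair $(\m,\gamma)$.

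\begin{figure}[ht]
  \centering
  \begin{tikzpicture}
    \coordinate (A) at (0,0);
    \coordinate (B) at (0,3);
    \filldraw[fill=gray!15] (A) .. controls (-2.2,0.5) and (-2.2,2.5) .. (B)
      .. controls (2.2,2.5) and (2.2,0.5) .. (A);
    \draw[very thick] (A) -- (B);
    \draw[dashed] (A) .. controls (-5,-0.3) and (-5,3.3) .. (B);
    \fill (A) circle (2pt) node[below] {$A$};
    \fill (B) circle (2pt) node[above] {$B$};
    \node at (-0.8,1.4) {$\mL$};
    \node at (0.8,1.4) {$\mR$};
    \node at (0.22,2.3) {$\gamma$};
    \node at (-2.4,1.5) {$2m-1$};
    \node at (2.35,1.5) {$2\ell-1$};
  \end{tikzpicture}
  \caption{An $(m,\ell)$-map cut along $\gamma$. In Section~\ref{sec:rootedge}, the dashed arc becomes the root edge.}
  \label{fig:cut}
\end{figure}

We call $\gamma$ \emph{rightmost} if it is a geodesic of $\mL$ and the only geodesic of $\mR$. Cutting along such extremal geodesics is a standard device~\cite{BG12}, and its compatibility with irreducibility is used for slices in~\cite[Section~5]{BG14a}. Here we need a single cut.

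\begin{lem}
  \label{lem:cut}
  Every $(m,\ell)$-map $\m$ has exactly one rightmost path, and this path is a geodesic of $\m$. For this path, $\m$ is admissible if and only if $\mL$ and $\mR$ are.
\end{lem}

\begin{proof}
  Choose a geodesic $\gamma$ of $\m$ for which $\mR$ has as few inner faces as possible. Any other geodesic of $\mR$ would leave fewer inner faces on its right. Hence $\gamma$ is rightmost.

  Now let $\gamma$ be any rightmost path. Call \emph{detour} a simple path joining two distinct vertices of $\gamma$ and sharing no edge and no other vertex with $\gamma$. A detour lies in $\mL$ or in $\mR$, and we compare it with the portion of $\gamma$ having the same endpoints. By the definition of a rightmost path, a left detour is at least as long as this portion, and a right detour is strictly longer. Every simple path from $A$ to $B$ consists of detours and edges of $\gamma$. It follows that $\gamma$ is a geodesic of $\m$, and that every geodesic of $\m$ lies in $\mL$. Two rightmost paths thus lie weakly to the left of each other, so they are equal.

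  A cycle contained in one piece encloses only faces of that piece, so it bounds an inner face of the piece if and only if it bounds one of $\m$. In particular, if $\m$ is admissible then so are both pieces.

  Conversely, suppose that both pieces are admissible. A cycle $C$ contained in neither piece includes a left and a right detour. Replace the right detour by the corresponding portion of $\gamma$. The resulting closed path is strictly shorter than $C$, and it contains a cycle because it uses each edge of the left detour exactly once. So $C$ is not a shortest cycle of $\m$. The shortest cycles therefore lie in the pieces and have length at least $2b$, and $C$ has length greater than $2b$. Hence $\m$ is admissible.
\end{proof}

Let $H_{m,c}\in K$ count the admissible $(m,c)$-maps whose right side is a geodesic. Let $G_{c,\ell}\in K$ count the admissible $(c,\ell)$-maps whose left side is the only geodesic. By Lemma~\ref{lem:cut}, the product $H_{m,c}\,G_{c,\ell}$ counts the admissible $(m,\ell)$-maps with $d(A,B)=2c-1$. Since $d(A,B)\leq 2m-1$, we get
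\begin{equation}
  \label{eq:LU}
  F_{m+\ell-1}=\sum_{c=1}^{m}H_{m,c}\,G_{c,\ell},\qquad m,\ell\geq1.
\end{equation}
The only tree counted by $H_{m,m}$ is the path of length $2m-1$, so $H_{m,m}$ has constant term $1$ and is invertible in $K$. We can therefore solve the triangular system~\eqref{eq:LU}:
\begin{equation}
  \label{eq:inverse}
  G_{c,\ell}=\sum_{m=1}^{c}(H^{-1})_{c,m}\,F_{m+\ell-1}.
\end{equation}
All that matters is that the coefficients $(H^{-1})_{c,m}\in K$ \emph{do not depend on $\ell$}.

\subsection{Deleting the root edge}
\label{sec:rootedge}

\begin{prop}
  \label{prop:tutte}
  There are series $X_1,\ldots,X_D\in K$ without constant term, with $X_m=x_m$ for $m>b$, such that
  \begin{equation}
    \label{eq:tutte}
    F_\ell=\sum_{i+j=\ell-1}F_iF_j+\sum_{m=1}^{D}X_m\,F_{m+\ell-1}\qquad\text{for all }\ell\geq1.
  \end{equation}
\end{prop}

\begin{proof}
  Take an admissible map of outer degree $2\ell$ and delete the first edge $e$ of its outer contour. If $e$ is a bridge, we obtain an arbitrary ordered pair of admissible maps with outer degrees adding up to $2\ell-2$. Otherwise $e$ borders an inner face, of degree $2m$ with $b\leq m\leq D$. We then obtain an admissible $(m,\ell)$-map, whose left side is the rest of the contour of that face.

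  Conversely, add the edge $e$ to an admissible $(m,\ell)$-map, so that $e$ and the left side bound a new inner face. The new cycles consist of $e$ and a simple path from $A$ to $B$, and the new face is the only inner face incident to $e$. For $m>b$, the result is therefore admissible if and only if $d(A,B)>2b-1$. For $m=b$, it is admissible if and only if no simple path from $A$ to $B$ other than the left side has length at most $2b-1$. As the left side has length $2b-1$, this says that it is the only geodesic. Consequently
  \begin{equation*}
    F_\ell=\sum_{i+j=\ell-1}F_iF_j+x_b\,G_{b,\ell}
    +\sum_{m=b+1}^{D}x_m\Bigl(F_{m+\ell-1}-\sum_{c=1}^{b}H_{m,c}\,G_{c,\ell}\Bigr).
  \end{equation*}
  Only $G_{1,\ell},\ldots,G_{b,\ell}$ occur here, and their coefficients have no constant term. By~\eqref{eq:inverse}, their total contribution has the form $\sum_{m=1}^bX_mF_{m+\ell-1}$, where the $X_m$ have no constant term and do not depend on $\ell$.
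\end{proof}

\section{Enumeration}
\label{sec:enum}

Equation~\eqref{eq:tutte} is Tutte's equation for unconstrained bipartite maps with face weights $X_m$. We shall never need to compute $X_1,\ldots,X_b$.

\subsection{Solving Tutte's equation}
\label{sec:solve}

The solution is classical~\cite{Tut62,BC94}. We include a verification for completeness. Set $v_m:=\delta_{m,1}-X_m$.

\begin{lem}
  \label{lem:solve}
  There is a series $R\in K$ with constant term $1$ such that, for all $\ell\geq0$,
  \begin{equation}
    \label{eq:solution}
    F_\ell=\binom{2\ell}{\ell}R^\ell f(\ell),\qquad\text{where}\quad
    f(s):=\sum_{m=1}^{D}v_m\binom{2m-1}{m}\frac{m\,R^m}{s+m}.
  \end{equation}
\end{lem}

\begin{proof}
  Write $(a)_k:=a(a+1)\cdots(a+k-1)$ and $\beta_k:=\binom{2k}k=4^k(\frac12)_k/k!$. For $k\geq0$ and $m\geq1$ we have
  \begin{equation}
    \label{eq:beta}
    \frac{\beta_{k+m}}{m\,\beta_m}=\frac{4^k\,(m+\frac12)_k}{(m)_{k+1}}=\sum_{i=0}^k\frac{\beta_i\,\beta_{k-i}}{m+i}.
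  \end{equation}
  The second equality is a partial fraction expansion in $m$: at $m=-i$ the numerator equals $4^k(-1)^i(\frac12)_i(\frac12)_{k-i}$, and the non-zero factors of the denominator multiply to $(-1)^i\,i!\,(k-i)!$.

  Define the polynomials
  \[
    \Phi_\ell(r):=\frac{\beta_\ell}2\sum_{m=1}^Dv_m\,\beta_m\frac{m\,r^{\ell+m}}{\ell+m},
    \qquad\text{so that}\quad \Phi_\ell'(r)=\beta_\ell\,r^\ell\,\Phi_0'(r).
  \]
  By~\eqref{eq:beta},
  \begin{align*}
    \frac{d}{dr}\sum_{i=0}^k\Phi_i\Phi_{k-i}
    &=\Phi_0'\sum_{m}v_m\,r^{k+m}\,m\beta_m\sum_{i=0}^k\frac{\beta_i\,\beta_{k-i}}{m+i}\\
    &=\Phi_0'\sum_mv_m\,r^{k+m}\beta_{k+m}=\frac d{dr}\sum_mv_m\Phi_{k+m}.
  \end{align*}
  All the $\Phi_\ell$ vanish at $r=0$, so $\sum_{i=0}^k\Phi_i\Phi_{k-i}=\sum_mv_m\Phi_{k+m}$. With $k=\ell-1$, this says that the sequence $(\Phi_\ell(r))_{\ell\geq0}$ satisfies~\eqref{eq:tutte} for every $r$.

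  Since the $X_m$ have no constant term, the equation $R=1+\sum_mX_m\binom{2m-1}mR^m$ defines a series $R\in K$ with constant term $1$, and $\Phi_0(R)=1$. For the same reason, \eqref{eq:tutte} has only one solution with $F_0=1$, by induction on the degree in the weights and then on $\ell$. Hence $F_\ell=\Phi_\ell(R)$, which is~\eqref{eq:solution}.
\end{proof}

\subsection{Eliminating the unknown weights}
\label{sec:elim}

Set $U:=R-1$ and
\begin{equation}
  \label{eq:W}
  \begin{gathered}
    W_b(u):=1,\qquad W_m(u):=\binom{2m-1}{m+b}(1+u)^{m+b}\quad(m>b),\\
    Z(u):=\sum_{m=b}^Dx_mW_m(u)-h(u).
  \end{gathered}
\end{equation}
The unknown weights sit in the residues of $f$ at $-1,\ldots,-b$, while the values of $f$ at $0,\ldots,b$ are known in terms of $R$ from~\eqref{eq:small}. We therefore cancel the poles at the former points and create poles at the latter.

\begin{prop}
  \label{prop:elim}
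  We have $Z(U)=0$ and, for $\ell>b$,
  \begin{equation}
    \label{eq:Fint}
    F_\ell=2\ell\int_{-1}^{U}\frac{W_\ell(u)}{(1+u)^{2b+1}}\,Z(u)\,du,
  \end{equation}
  where the integrand is a polynomial in $u$.
\end{prop}

\begin{proof}
  Consider the rational function of $s$, with coefficients in $K$,
  \[
    g(s):=\frac{(s+1)(s+2)\cdots(s+b)}{s(s-1)\cdots(s-b)}\,f(s).
  \]
  Its poles are simple, and lie at $s=j$ for $0\leq j\leq b$ and at $s=-m$ for $b<m\leq D$. By~\eqref{eq:solution}, and since $v_m=-x_m$ for $m>b$, the residues are
  \begin{align*}
    \operatorname*{Res}_{s=j}g&=\frac{(-1)^{b-j}(b+j)!}{j!\,j!\,(b-j)!}\,f(j)=(-1)^{b-j}\binom{b+j}{2j}F_j\,R^{-j},\\
    \operatorname*{Res}_{s=-m}g&=\frac{(m-1)\cdots(m-b)}{(m+1)\cdots(m+b)}\binom{2m-1}m x_mR^m=\binom{2m-1}{m+b}x_mR^m.
  \end{align*}
  Next, $\binom{b+j}{2j}\Cat_j=\frac1b\binom bj[t^{b-1}](1+t)^{b+j}$, so the binomial theorem gives
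  \[
    \sum_{j=0}^b(-1)^{b-j}\binom{b+j}{2j}\Cat_j\,(1+u)^{b-j}=\frac1b\,[t^{b-1}](1+t)^b(t-u)^b=-h(u).
  \]
  Write $Z(u)=\sum_{i\geq0}z_i(1+u)^i$. In view of~\eqref{eq:small}, the last two displays say that the residue of $g$ at $s=b-i$ is $z_iR^{i-b}$ for every $i\geq0$. As $g$ vanishes at infinity,
  \[
    g(s)=\sum_{i\geq0}\frac{z_i\,R^{i-b}}{s-b+i}.
  \]
  In fact $g(s)=O(s^{-2})$, so the residues add up to zero, which is $Z(U)=0$. Finally, for $\ell>b$,
  \[
    F_\ell=\binom{2\ell}{\ell}\frac{\ell(\ell-1)\cdots(\ell-b)}{(\ell+1)\cdots(\ell+b)}\,R^\ell g(\ell)
    =2\ell\binom{2\ell-1}{\ell+b}\sum_{i\geq0}\frac{z_i\,R^{\ell-b+i}}{\ell-b+i},
  \]
  which is~\eqref{eq:Fint}.
\end{proof}

From now on, $n,m_1,\ldots,m_n$ are as in Theorem~\ref{thm:main}. Let $\mathcal M_n^{(b)}(2m_1,\ldots,2m_n)$ be the number of $2b$-irreducible maps, tight or not, with labeled faces of these degrees. For $\psi\in\Q[[u]]$, set
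\begin{equation}
  \label{eq:Lambda}
  \Lambda(\psi):=(n-3)!\,[u^{n-3}]\left(\frac u{h(u)}\right)^{n-2}\frac{\psi(u)}{(1+u)^{2b+1}}.
\end{equation}

\begin{prop}
  \label{prop:nontight}
  We have $\mathcal M_n^{(b)}(2m_1,\ldots,2m_n)=\Lambda(W_{m_1}\cdots W_{m_n})$.
\end{prop}

\begin{proof}
  Take $D\geq\max_i m_i$. Each map can be rooted in face $1$ in $2m_1$ distinct ways. Since $m_1>b$, it follows that $\mathcal M_n^{(b)}$ is the constant term of $\frac1{2m_1}\partial_{x_{m_2}}\cdots\partial_{x_{m_n}}F_{m_1}$. When we differentiate~\eqref{eq:Fint} once, the upper limit contributes nothing because $Z(U)=0$. Thus
  \begin{equation}
    \label{eq:twoface}
    \frac1{2m_1}\frac{\partial F_{m_1}}{\partial x_{m_2}}=\Psi(U),\qquad
    \Psi(y):=\int_{-1}^y\frac{W_{m_1}(u)\,W_{m_2}(u)}{(1+u)^{2b+1}}\,du\in\Q[y].
  \end{equation}
  The equation $Z(U)=0$ reads $U=\phi(U)$, where $\phi(u):=\frac u{h(u)}\sum_mx_mW_m(u)$ is homogeneous of degree $1$ in the weights. By Lagrange inversion~\cite[Theorem~A.2]{FS09}, the homogeneous part of degree $n-2\geq1$ of $\Psi(U)$ is
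  \[
    \frac1{n-2}\,[u^{n-3}]\,\Psi'(u)\,\phi(u)^{n-2}.
  \]
  Applying $\partial_{x_{m_3}}\cdots\partial_{x_{m_n}}$ turns $\phi^{n-2}$ into $(n-2)!\,(u/h)^{n-2}\,W_{m_3}\cdots W_{m_n}$, and the claim follows.
\end{proof}

\begin{rem}
  The equation $Z(U)=0$ and formula~\eqref{eq:twoface} were first obtained in~\cite{BG14a}. The count of Proposition~\ref{prop:nontight} is, in another form, essentially that of~\cite[Section~3.1]{BG14b}.
\end{rem}

\subsection{The final step: from all maps to tight maps}
\label{sec:final}

It remains to remove the vertices of degree $1$, a step which also appears in~\cite{Bud22,BGMi24}. For $m\geq b$ and $\ell>b$, let $T_{m,\ell}$ be the number of sequences of $2\ell$ rooted plane trees with $m-\ell$ edges in total. Set also $T_{m,b}:=\delta_{m,b}$. Then $T_{m,m}=1$, and $T_{m,\ell}=0$ for $\ell>m$. Finally, let
\[
  P_m(u):=\sum_{k\geq0}p_k^{(b)}(m)\,u^k,\qquad Q_m(u):=\sum_{k\geq0}q_k^{(b)}(m)\,u^k.
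\]
The matrix $T$ relates both $\mathcal M$ to $\mathcal N$ and $W$ to $Q$. The interpretation of $q_k^{(b)}$ by words in the next proof comes from~\cite[Section~3.2]{BGMa24}.

\begin{lem}
  \label{lem:prune}
  We have
  \begin{gather}
    \mathcal M_n^{(b)}(2m_1,\ldots,2m_n)=\sum_{\ell_1,\ldots,\ell_n\geq b}T_{m_1,\ell_1}\cdots T_{m_n,\ell_n}\,\mathcal N_n^{(b)}(2\ell_1,\ldots,2\ell_n),\label{eq:MN}\\
    W_m=\sum_{\ell\geq b}T_{m,\ell}\,Q_\ell\qquad(m\geq b).\label{eq:WQ}
  \end{gather}
\end{lem}

\begin{proof}
  Take a map with $n$ labeled faces and erase vertices of degree $1$ for as long as possible. This leaves a tight map, the \emph{core}, with the same cycles. The original map is recovered uniquely by grafting a rooted plane tree in each corner of the core.

  If the map is $2b$-irreducible, so is its core. A face of degree $2b$ of the core is then bounded by a cycle which has $n-1\geq2$ faces on its other side. This cycle must bound a face of the original map, so no edge is grafted in that face of the core. Conversely, grafting trees in the faces of degree greater than $2b$ of a $2b$-irreducible core preserves irreducibility. As cores have no non-trivial automorphism, \eqref{eq:MN} follows.

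  For $m=b$, \eqref{eq:WQ} holds because $Q_b=1$ by~\eqref{eq:q}. For $m>b$, call \emph{$m$-word} a word made of $m-b-1$ opening brackets and $m+b$ other letters, each a closing bracket or a star. With weight $u$ per star, $m$-words are counted by $W_m(u)$.

  Call a word \emph{reduced} if no opening bracket is immediately followed by a closing one. In a reduced $\ell$-word with $k$ stars, each of the $k+1$ blocks delimited by the stars consists of closing brackets followed by opening ones. The $\ell+b-k$ closing brackets can be shared among the blocks in $\binom{\ell+b}k$ ways, and the $\ell-b-1$ opening ones in $\binom{\ell-b-1+k}k$ ways. So reduced $\ell$-words are counted by $Q_\ell(u)$.

  In an arbitrary $m$-word, match the brackets within each block in the usual way, and erase the matched pairs. This leaves a reduced $\ell$-word for some $\ell>b$. The original word is recovered uniquely by inserting a well-bracketed word in each of the $2\ell$ gaps around its $2\ell-1$ letters, with $m-\ell$ pairs in total. Well-bracketed words encode rooted plane trees, so there are $T_{m,\ell}$ ways to do this. This proves~\eqref{eq:WQ}.
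\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:nontight}, \eqref{eq:WQ} and the linearity of $\Lambda$, relation~\eqref{eq:MN} remains true when each $\mathcal N_n^{(b)}(2\ell_1,\ldots,2\ell_n)$ is replaced by $\Lambda(Q_{\ell_1}\cdots Q_{\ell_n})$. Only terms with $\ell_1>b$ contribute, because $m_1>b$. Since $T$ is unitriangular, induction on $m_1+\cdots+m_n$ gives
  \begin{equation}
    \label{eq:symmetric}
    \mathcal N_n^{(b)}(2m_1,\ldots,2m_n)=\Lambda(Q_{m_1}\cdots Q_{m_n}).
  \end{equation}

  Write ${}_2F_1(a,a';1;z)=\sum_{k\geq0}(a)_k(a')_k\,z^k/(k!)^2$. The products in~\eqref{eq:p} and~\eqref{eq:q} show that
  \[
    Q_m(u)={}_2F_1(-b-m,\,-b+m;1;-u),\qquad P_m(u)={}_2F_1(1+b+m,\,1+b-m;1;-u).
  \]
  Euler's transformation~\cite[Theorem~2.2.5]{AAR99} states that, for all $a,a'$,
  \[
    {}_2F_1(a,a';1;z)=(1-z)^{1-a-a'}\,{}_2F_1(1-a,1-a';1;z).
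  \]
  Hence $Q_m=(1+u)^{2b+1}P_m$, identically in $b$ and $m$, and
  \begin{equation}
    \label{eq:final}
    \Lambda(Q_{m_1}\cdots Q_{m_n})=(n-3)!\,[u^{n-3}]\left(\frac u{h(u)}\right)^{n-2}P_{m_1}(u)\,Q_{m_2}(u)\cdots Q_{m_n}(u).
  \end{equation}
  By~\eqref{eq:alpha}, expanding this product gives the right-hand side of~\eqref{eq:main}.

  We turn to polynomiality. Consider the series in $u$ with constant term $1$ whose coefficient of $u^k$ is, for each $k$, a polynomial in $b,m_1,\ldots,m_n$ of total degree at most $2k$ and even in each $m_i$. They form a group under multiplication. This group contains $P_{m_1}$ and the $Q_{m_i}$. It also contains $h(u)/u$, whose coefficient of $u^k$ is $\frac{(-1)^k}{k+1}\binom{b-1}k\binom bk$ for all $k\geq0$ and $b\geq1$. So $\alpha^{(b)}_{k,n}$ is a polynomial in $b$, and~\eqref{eq:final} is a polynomial of total degree at most $2n-6$, even in each $m_i$. The monomial $m_1^{2n-6}$ has coefficient $1/(n-3)!$, so the degree is exactly $2n-6$. Symmetry is visible on the left-hand side of~\eqref{eq:final}.
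\end{proof}

\section{Conclusion}
\label{sec:conc}

Irreducibility changes Tutte's equation only through finitely many terms, in which the endpoints of the root edge are close to each other. The factorization~\eqref{eq:LU} absorbs these terms into the weights of the small faces, and the trivial values~\eqref{eq:small} make up for our not knowing those weights.

The earlier proofs still give information that ours does not. The inversion~\eqref{eq:inverse} introduces signs, so we lose the combinatorial meaning that~\cite{BGMa24} gives to each term of~\eqref{eq:main}. Lemma~\ref{lem:cut} also relies on planarity, whereas the method of~\cite{Bud22} applies in every genus.

\end{document}
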